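\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{assA}{Assumption LD}
\newtheorem*{assB}{Assumption LD+}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathfrak X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\bZ}{\overline Z}

\begin{document}

\title[Laws of large numbers for a parasite infection]{Sharp laws of large numbers for a parasite infection with linear division rate}
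\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a population in which a cell carrying a quantity $x$ of parasites divides at rate $\alpha x+\beta$ and dies at a constant rate, while $x$ follows a diffusion with linear drift and positive jumps. Marguet and Smadi stated an $L^2$ law of large numbers for the ancestral lineages, under a sixth moment condition and a quadratic bound on the noise. We give necessary and sufficient conditions for this law. It fails on an open set of parameters, because the infection can fade in a surviving population. We also prove an almost sure law which accounts for this event, needs no growth condition on the noise, and requires only a first moment of the large jumps.
\end{abstract}

\maketitle

\section*{Introduction}

A population of infected cells can be described by a branching Markov process in which the trait of a cell is its quantity of parasites, or \emph{load}. In the model of Bansaye and Tran \cite{BT}, the load is a Feller diffusion, shared at random when the cell divides. Marguet and Smadi \cite{MS} allow a general diffusion coefficient, positive jumps and cell death. Their main theorem \cite[Theorem 3.7]{MS} concerns a division rate $\alpha x+\beta$, a death rate $q$ and a parasite growth rate $g\neq\beta$. It states that the average of a bounded measurable functional over the ancestral lineages is close in $L^2$ to its expectation under an auxiliary process. The coefficients of the noise are assumed to grow at most quadratically, and the jumps to have finite variation and a sixth moment.

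This statement needs a correction. Take a Feller diffusion, $q=0$ and $g>\beta$. The total load is again a Feller diffusion, so with positive probability all cells are eventually free of parasites. The auxiliary process is biased towards large populations and does not see this event.

We obtain two results. Theorem \ref{thm:strong} is an almost sure law of large numbers, with an identified limit on the whole survival event. It needs none of the additional growth and moment conditions above, and it includes $g=\beta$. In this generality the normalised total load can be a strict local martingale, and the Malthusian exponent can be smaller than $\max(g,\beta)-q$. Theorem \ref{thm:iff} gives necessary and sufficient conditions for the $L^2$ law with measurable functionals. It covers all values of the rates under assumptions weaker than those of \cite{MS}, and three of its four cases need no growth or moment condition. For the running example of \cite{MS} the answer is explicit (Corollary \ref{cor:example}).

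The proof in \cite{MS} uses the second moment method of \cite{Ma2}; see also \cite{Cl}. The closest general result that we know is the strong law of Bansaye, Berah and Cloez \cite{BBC}. It assumes an $L\log L$ condition and convergence of the normalised mean semigroup in a weighted total variation norm, and it gives the proportions on the event that a martingale has a positive limit. In our setting both assumptions can fail, and that event can be smaller than the survival event. We borrow the use of return times to a point from the work of Bertoin and Watson on growth-fragmentations with deterministic growth \cite{BW1,Be,BW2}. Lyapunov functions for non-conservative semigroups are used as in \cite{BCGM}. That an exponential moment for the birth times replaces the $L\log L$ condition in ratio limit theorems is due to Nerman \cite[Theorem 6.3]{Ne}. The estimate which lets us use these ideas for arbitrary noise is a Harnack inequality (Proposition \ref{prop:harnack}).

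Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. Section \ref{sec:mto} contains the first moment estimates and Section \ref{sec:proofs} the proofs. Hitting estimates and degenerate dynamics are treated in the appendices.

We write $\iota(x)=x$ and use $\Rightarrow$ for weak convergence. The positive constants $c,C$ may change from line to line, and may be random in pathwise statements.

\section{The population process}\label{sec:model}

\subsection{Parasites, divisions and deaths}
During the life of a cell, its load follows the \emph{flow}
\begin{equation}\label{eq:flow}
\X_t=x+\int_0^tg\X_s\,ds+\int_0^t\sqrt{2\sigma^2(\X_s)}\,dB_s+\int_0^t\int_0^{p(\X_{s-})}\int_0^\infty z\,\widetilde Q(ds,dv,dz).
\end{equation}
Here $B$ is a Brownian motion and $\widetilde Q$ an independent compensated Poisson measure with intensity $ds\,dv\,\pi(dz)$. A cell with load $x$ dies at rate $q$ and divides at rate $r(x)=\alpha x+\beta$. Its daughters receive $\Theta x$ and $(1-\Theta)x$, where the law $\kappa$ of $\Theta$ is carried by $(0,1)$ and symmetric about $1/2$.

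\begin{assA}[Linear division]\leavevmode
\begin{enumerate}
\item $\alpha,\beta>0$, $g,q\ge0$ and $\max(g,\beta)>q$.
\item $\sigma$ is locally $1/2$-H\"older on $\R_+$, $p\ge0$ is locally Lipschitz on $\R_+$, $\sigma(0)=p(0)=0$, and $p(x)/x$ is nondecreasing.
\item $\int(z\wedge z^2)\,\pi(dz)<\infty$.
\end{enumerate}
\end{assA}

Assumption LD is always in force. When there are no jumps we take both $p$ and $\pi$ to be zero. The next assumption is used only where stated.

\begin{assB}
In addition, $\sigma^2(x)+p(x)=O(x^2)$ as $x\to\infty$, and $\int z^2\pi(dz)<\infty$.
\end{assB}

These follow respectively from Assumptions LDCG and LDCG+ of \cite{MS}. Theorem 3.7 there also requires $\int(z\vee z^6)\pi(dz)<\infty$.

Let $\P_x$ be the law of the population issued from one cell with load $x$, and $(\cF_t)$ its filtration. Let $V_t$ be the set of cells alive at time $t$, and $X^u_s$ the load at time $s$ of the ancestor of $u$. Put
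$$Z_t=\sum_{u\in V_t}\delta_{X^u_t},\quad N_t=Z_t(1),\quad P_t=Z_t(\iota),\quad A_t=\int_0^tP_s\,ds,\quad \lambda_0=\beta-q.$$
The mean semigroup is $M_tf(x)=\E_x[Z_t(f)]$, and $m_t=M_t1$. Its generator is
\begin{multline*}
\cB f(x)=gxf'(x)+\sigma^2(x)f''(x)+p(x)\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz)\\
+r(x)\big(2\E[f(\Theta x)]-f(x)\big)-qf(x).
\end{multline*}

Equation \eqref{eq:flow} has a pathwise unique nonnegative solution, which is nondecreasing in $x$ and absorbed at $0$ \cite{FL,PP}. The processes $e^{-gt}\X_t$ and $e^{-(g-q)t}P_t$ are nonnegative local martingales, and the total division rate is $\alpha P_t+\beta N_t$. By localisation there is no explosion, $\sup_{s\le t}N_s$ is integrable, and
\begin{equation}\label{eq:means}
\E_x[P_t]\le xe^{(g-q)t},\qquad m_t(x)=e^{\lambda_0t}\Big(1+\alpha\int_0^te^{-\lambda_0s}\E_x[P_s]\,ds\Big).
\end{equation}
We call the model \emph{conservative} if the first relation is always an equality.

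The difference of two ordered solutions of \eqref{eq:flow}, multiplied by $e^{-gt}$, is a nonnegative supermartingale. The maximal inequality and an induction on divisions and deaths give the \emph{continuity property}: for $t,\eps>0$, the populations issued from $x$ and $y$ can be coupled so that, with probability tending to one as $y\to x$, they have the same tree up to time $t$ and corresponding loads differ by at most $\eps$.

\subsection{Ancestral lineages}
For $T\ge0$ and a measurable $F$ on the Skorokhod space $\mathbb D([0,T],\R_+)$, let
$$Z_{t,T}(F)=\sum_{u\in V_{t+T}}F(X^u_{t+s},s\le T),\qquad \bZ_{t,T}=\frac{Z_{t,T}}{N_{t+T}},\qquad \Pi^y_{t,T}(F)=\frac{\E_y[Z_{t,T}(F)]}{m_{t+T}(y)}.$$
Then $\Pi^y_{t,T}$ is the law of $(Y^{(t+T)}_{t+s},s\le T)$, where $Y^{(t+T)}$ is the auxiliary process of \cite{Ma1,MS} started from $y$. We omit the index $T$ when $T=0$, and write $\widehat F(x)=\E_x[Z_{0,T}(F)]$. For positive initial loads, the conclusion of \cite[Theorem 3.7]{MS} reads as follows.

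\smallskip\noindent\textbf{(LLN)} For all $x,y>0$, $T\ge0$ and bounded measurable $F$,
$$\E_x\Big[\1_{\{N_{t+T}\ge1\}}\big(\bZ_{t,T}(F)-\Pi^y_{t,T}(F)\big)^2\Big]\xrightarrow[t\to\infty]{}0.$$

\section{Asymptotics of the empirical measure}\label{sec:results}

\subsection{An almost sure law of large numbers}
We distinguish the survival of the cells from the persistence of the infection:
$$\cS=\{N_t\ge1\text{ for all }t\},\qquad \cI=\Big\{\limsup_{t\to\infty}\max_{u\in V_t}X^u_t>0\Big\}\subset\cS.$$
The model is \emph{arithmetic} if $\sigma\equiv p\equiv0$ and $\ln\Theta\in a\mathbb Z$ almost surely for some $a>0$. We denote the null path by $\mathbf0$.

\begin{thm}\label{thm:strong}
Let $x,y>0$ and $T\ge0$. The limit $\lambda=\lim t^{-1}\ln m_t(x)$ exists, does not depend on $x$, and belongs to $[\lambda_0,\max(g,\beta)-q]$. We have $\P_x(\cS)>0$ if and only if $\lambda>0$. Suppose that $\lambda>0$.
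\begin{enumerate}
\item If $\lambda=\lambda_0$, then $\Pi^y_{t,T}\Rightarrow\delta_{\mathbf0}$, and $\bZ_{t,T}\Rightarrow\delta_{\mathbf0}$ $\P_x$-almost surely on $\cS$.
\item If $\lambda>\lambda_0$ and the model is not arithmetic, then $\P_x(\cI)>0$, and there is a probability measure $\nu$ with support $\R_+$ such that $\nu M_t=e^{\lambda t}\nu$. With $\nu_T(F)=e^{-\lambda T}\nu(\widehat F)$, we have $\Pi^y_{t,T}\Rightarrow\nu_T$ and, $\P_x$-almost surely,
$$\bZ_{t,T}\Rightarrow\nu_T\ \text{ on }\cI,\qquad \bZ_{t,T}\Rightarrow\delta_{\mathbf0}\ \text{ on }\cS\setminus\cI.$$
\end{enumerate}
\end{thm}

The exclusion in ii) is necessary: in the arithmetic case with $g>\beta$, the laws $\Pi^y_t$ have no common limit (Section \ref{sec:iff}).

\subsection{Exact range of the $L^2$ law}
We introduce a forgetting condition on the auxiliary process and a persistence condition.

\smallskip\noindent\textbf{(FG)} $\Pi^x_t(f)-\Pi^y_t(f)\to0$ for all $x,y>0$ and bounded measurable $f$ on $\R_+$.

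\noindent\textbf{(PS)} $\P_x(\cS\setminus\cI)=0$ for all $x>0$.

\smallskip\noindent We say that $0$ is \emph{accessible} if the flow reaches it with positive probability from some $x>0$.

\begin{thm}\label{thm:iff}
Suppose that $\lambda>0$.
\begin{enumerate}
\item If $\lambda>\lambda_0$, then {\rm(LLN)} holds if and only if {\rm(FG)} and {\rm(PS)} hold. Under {\rm(FG)} alone, $\bZ_{t_n,T}(F)\to\nu_T(F)$ almost surely on $\cI$, for each bounded measurable $F$ and each deterministic sequence $t_n\ge n$.
\item If $\lambda=\lambda_0$ and $0$ is accessible, then {\rm(LLN)} holds, and $\bZ_{t,T}(\{\mathbf0\})\to1$ almost surely on $\cS$.
\item If $\sup_te^{-\lambda_0t}m_t(x)<\infty$ for all $x$ and $0$ is not accessible, then {\rm(LLN)} holds if and only if {\rm(FG)} holds.
\item If $g=\beta$, Assumption {\rm LD+} holds and $0$ is not accessible, then {\rm(LLN)} holds if and only if {\rm(FG)} and {\rm(PS)} hold.
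\end{enumerate}
\end{thm}

The bound in iii) holds whenever $g<\beta$, by \eqref{eq:means}. By Proposition \ref{prop:criteria} below, the four cases are therefore exhaustive under LD+, and in particular under the assumptions of \cite{MS}. Without LD+ we leave one case open: $\lambda=\lambda_0$, $e^{-\lambda_0t}m_t$ unbounded and $0$ inaccessible. There Theorem \ref{thm:strong} gives the $L^2$ law for continuous functionals only.

\subsection{Explicit criteria}

\begin{prop}\label{prop:criteria}\leavevmode
\begin{enumerate}
\item Under {\rm LD+} the model is conservative and $\lambda=\max(g,\beta)-q$. In contrast, if $p\equiv0$ and $\sigma^2(x)=(\alpha+g)x(1+x)^3$, then $\lambda=\beta-q$ however large $g$ is.
\item If $\lambda>\lambda_0$ and $\sigma\not\equiv0$, then {\rm(FG)} holds.
\item {\rm(PS)} holds if $\beta\le q$. It fails if $\beta>q$ and $0$ is accessible.
\end{enumerate}
\end{prop}

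\noindent\textbf{Running example.} Consider a Feller diffusion in a Brownian environment: $p\equiv0$ and $\sigma^2(x)=\alpha_\sigma x^2+\beta_\sigma x$, with $\alpha_\sigma,\beta_\sigma\ge0$. Put
$$\Lambda(s)=gs+\alpha_\sigma s(s-1)+\beta\big(2\E[\Theta^s]-1\big)-q.$$

\begin{cor}\label{cor:example}
If $\beta_\sigma>0$, then {\rm(LLN)} fails if and only if $g>\beta>q$. If $\beta_\sigma=0<\alpha_\sigma$, then {\rm(LLN)} fails if and only if $g\ge\beta>q$ and $\min_{[0,1]}\Lambda\le0$.
\end{cor}

When $g>\beta$, these counterexamples satisfy the assumptions of \cite[Theorem 3.7]{MS}. The minorisation in \cite[Lemma 5.6]{MS} comes from a comparison process whose drift depends on the time horizon, and for $g>\beta$ its constant is not uniform in that horizon. Theorem \ref{thm:strong} also shows that, for $g>\beta$, a positive proportion of the cells remains infected on $\cI$, even if $0$ is accessible.

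\section{Many-to-One formula and first moment estimates}\label{sec:mto}

\subsection{Stopped lineages}
Let $\xi$ follow \eqref{eq:flow} and be multiplied by an independent copy of $\Theta$ at rate $2r(\xi)$. Its generator is $\cB-(r-q)$. Put $\mathcal E_\gamma(t)=\exp\int_0^t(r(\xi_s)-q-\gamma)ds$. For a stopping time $\tau$ on the path space, define
$$H^\tau_\gamma f(x)=\E_x[\mathcal E_\gamma(\tau)f(\xi_\tau);\tau<\infty],\qquad R^\tau_\gamma f(x)=\E_x\int_0^\tau\mathcal E_\gamma(t)f(\xi_t)\,dt.$$
Stop every lineage of the population at $\tau$. The Many-to-One formula says that $H^\tau_\gamma f$ is the expected sum of $e^{-\gamma\tau}f(X^u_\tau)$ over the stopped cells. Likewise, $R^\tau_\gamma f$ is the expected time integral of the sum of $e^{-\gamma t}f(X^u_t)$ over the cells not yet stopped. It is obtained by summing over generations, as in \cite[Section 3]{BW2}. With $R_\gamma=\int_0^\infty e^{-\gamma t}M_t\,dt$, the strong Markov property gives
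\begin{equation}\label{eq:resolvent}
R_\gamma=R^\tau_\gamma+H^\tau_\gamma R_\gamma.
\end{equation}

\subsection{A Lyapunov function}

\begin{lemma}\label{lem:lyap}
There are a compact interval $K\subset(0,\infty)$ and a continuous function $w$ on $\R_+$, of class $C^2$ on $(0,\infty)$, such that $c(1+x)\le w(x)\le C(1+x)$ and $\cB w\le\lambda_0w+C\1_K$.
\end{lemma}

\begin{proof}
Take $w(x)=x-g/\alpha$ for large $x$. The jumps of the flow are positive, so the terms of $\cB w$ containing $\sigma$ and $p$ vanish there. Since $2\E[w(\Theta x)]-w(x)\to-g/\alpha$, we get $(\cB-\lambda_0)w(x)\sim-\beta x$ at infinity. It remains to define $w$ near $0$. Put $\bar\pi=\int z\pi(dz)$, $p_0=\lim_{x\to0}p(x)/x$ and $g_0=g-p_0\bar\pi$, with $0\cdot\infty=0$.

If $g_0\le\beta$, take $w(x)=1+\sqrt x$ near $0$. Then $(\cB-\lambda_0)w=(\cB-\lambda_0)\sqrt\iota+O(x)$. The quantity $x(\sqrt{1+z/x}-1-z/(2x))$ is nonpositive and tends to $-z/2$ as $x\to0$. By Fatou's lemma and $\E\sqrt\Theta\le1/\sqrt2$,
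$$\limsup_{x\to0}\frac{(\cB-\lambda_0)w(x)}{\sqrt x}\le\frac{g_0}2-2\beta\big(1-\E\sqrt\Theta\big)\le-\beta\Big(\frac32-\sqrt2\Big)<0.$$

If $g_0>\beta$, then $p_0=0$ or $\bar\pi<\infty$. Take $w(x)=1-ax$ near $0$, and $w'\le1$ everywhere. The jump term is $o(x)$ if $p_0=0$, and at most $(a+1)\bar\pi p(x)$ otherwise. Hence
$$(\cB-\lambda_0)w(x)\le x\big(\alpha+p_0\bar\pi-a(g_0-\beta)+o(1)\big),$$
which is negative near $0$ if $a$ is large. In both cases $\cB w$ is bounded on compact subsets of $(0,\infty)$.
\end{proof}

It\^o's formula and Fatou's lemma give, for $\gamma\ge\lambda_0$ and every $\tau$,
\begin{equation}\label{eq:dynkin}
H^\tau_\gamma w+(\gamma-\lambda_0)R^\tau_\gamma w\le w+CR^\tau_\gamma\1_K.
\end{equation}
Write $\|f\|=\sup|f|/w$. From now on we \emph{define}
$$\lambda=\inf\{\gamma:\|R_\gamma w\|<\infty\}.$$
By \eqref{eq:means}, $\lambda_0\le\lambda\le\max(g,\beta)-q$, and $t^{-1}\ln m_t(x)\to\lambda$ if $\lambda=\lambda_0$ or if the model is conservative. In the latter case $\lambda=\max(g,\beta)-q$. The remaining case is covered by Proposition \ref{prop:mean}.

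If the model is conservative and $g\ge\beta$, then $Q_t\varphi=e^{-\lambda t}M_t(\iota\varphi)/\iota$ is a Markov semigroup on $(0,\infty)$. It preserves bounded continuous functions, by the continuity property and Fatou's lemma applied to $\|\varphi\|_\infty\pm\varphi$. If moreover $g>\beta$, then \eqref{eq:dynkin} with $\tau=\infty$ gives
\begin{equation}\label{eq:abel}
\liminf_{\gamma\downarrow\lambda}\,(\gamma-\lambda)R_\gamma\1_K(x)>0,\qquad x>0.
\end{equation}

\subsection{A Harnack inequality}
Let $b(x)=gx-\bar\pi p(x)\in[-\infty,\infty)$. A point $x>0$ is \emph{regular} if $\sigma(x)\ne0$, or $b(x)<0$, or $b>0$ in a neighbourhood of $x$. The other points form a closed subset $\cD$ of $(0,\infty)$. If $\bar\pi<\infty$, then $\cD=\{\sigma=b=0\}$. If $\bar\pi=\infty$, then $\cD$ contains at most the point $\sup\{p=0\}$. We speak of the \emph{pure jump case} when $\cD=(0,\infty)$. The next lemma is proved in Appendix \ref{app:hit}.

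\begin{lemma}\label{lem:hit}
Suppose that $g>0$.
\begin{enumerate}
\item Let $x>0$ and let $O\subset(0,\infty)$ be open and nonempty. Then $M_t\1_O(x)>0$ for some $t>0$, and for every $t>0$ if $p(x)>0$.
\item Let $x_1$ be regular and $s>0$. There are disjoint nonempty open intervals $J\ni x_1$ and $O$, and $c>0$, such that a cell with load in $O$ reaches any prescribed point of $J$ before time $s$ with probability at least $c$.
\item Let $\eta>0$ and let $G$ be a compact set of regular points. There are $t_0,c>0$ such that $\P_x(\text{some cell has load $y$ before time }t_0)\ge c$ for all $x\ge\eta$ and $y\in G$.
\end{enumerate}
\end{lemma}

In the rest of this section we assume $g>\beta$ and exclude the pure jump case. Fix a regular point $x_0$, with $\sigma(x_0)\ne0$ if $\sigma\not\equiv0$, and with $p(x_0)>0$ if $\sigma\equiv0$ and $p\not\equiv0$. The latter choice is possible, because $\{p>0\}\subset\cD$ would force $\bar\pi p(x)=gx$ everywhere. Enlarge $K$ so that $x_0$ is in its interior. Let $\tau_0=\inf\{t\ge0:\xi_t=x_0\}$ and $h_\gamma=H^{\tau_0}_\gamma1$, and put
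$$u_\gamma=\frac{R_\gamma\1_K}{R_\gamma\1_K(x_0)},\qquad \lambda<\gamma\le\lambda+1.$$
The denominator is bounded below. For $\eta>0$ and a compact set $G$ of regular points, we have, uniformly in $\gamma$,
\begin{equation}\label{eq:basic}
c_\eta\1_{[\eta,\infty)}\le h_\gamma\le u_\gamma,\qquad R^{\tau_0}_\gamma\1_{[\eta,\infty)}\le C_\eta h_\gamma,\qquad \sup_Gu_\gamma\le C_G.
\end{equation}
The first and third assertions follow from Lemma \ref{lem:hit} iii) and $H^\tau_\gamma u_\gamma\le u_\gamma$. For the second, the expected number of first visits to $x_0$ during $[t,t+t_0]$ is at least $c$ times the expected number of unstopped cells in $[\eta,\infty)$ at time $t$. It suffices to integrate this against $e^{-\gamma t}dt$.

\begin{prop}\label{prop:harnack}
We have $\sup_{\lambda<\gamma\le\lambda+1}\|u_\gamma\|<\infty$.
\end{prop}

\begin{proof}
Apply \eqref{eq:resolvent} and \eqref{eq:dynkin} at the entrance time in $K$. This gives $\|u_\gamma\|=\sup_Ku_\gamma/w<\infty$. If $\cD=\emptyset$, we conclude by \eqref{eq:basic}. Otherwise, Appendix \ref{app:sing} shows that for each $x_1\in\cD$ and $\eps>0$ there is $C$ such that
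\begin{equation}\label{eq:local}
u_\gamma\le C+\eps\|u_\gamma\|\quad\text{on a neighbourhood of $x_1$ independent of $\gamma$.}
\end{equation}
Cover $K$ by finitely many neighbourhoods and take $\eps<\inf w$.
\end{proof}

\subsection{Returns to $x_0$}
If $\sigma\not\equiv0$, choose $x_0'>x_0$ such that $\sigma\neq0$ on $[x_0,x_0']$, and $d>0$ such that $M_d\1_{(x_0,x_0')}(x_0)>0$. Otherwise let $d=1$. Put $\tau_1=\inf\{t\ge d:\xi_t=x_0\}$. Let $\mu(dt)$ be the expected number of lineages stopped by $\tau_1$ during $dt$ under $\P_{x_0}$, and $L(\gamma)=\int e^{-\gamma t}\mu(dt)$.

\begin{lemma}\label{lem:spread}
Unless the model is arithmetic, $\mu$ is not carried by a discrete subgroup of $\R$. If $\sigma\not\equiv0$, then $\mu$ has an absolutely continuous component.
\end{lemma}

\begin{proof}
If $\sigma\equiv p\equiv0$, the support of $\mu$ contains every sum larger than $1$ of points in the support of $-g^{-1}\ln\Theta$. If $\sigma\equiv0$ and $p\not\equiv0$, Lemma \ref{lem:hit} i) and ii) give $\mu((1,1+s])>0$ for all $s>0$.

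Let $\sigma\not\equiv0$ and $y\in(x_0,x_0')$. The flow has no negative jumps. Its passage time from $y$ to $x_0$ is thus a sum of independent, possibly defective, passage times, of which $\lfloor(y-x_0)\sqrt\omega\rfloor$ are across intervals of length $\omega^{-1/2}$. Starting from $z\in[x_0,y]$, the process $\sqrt\omega(\X_{t/\omega}-z)$ converges in law, as $\omega\to\infty$, to a Brownian motion with variance $2\sigma^2(z)$. The convergence is uniform in $z$; the jumps disappear because $\int_0^\eps v^2\pi(dv)\to0$ as $\eps\to0$. For large $\omega$, each of these passage times therefore has a Fourier transform of modulus at most $1-c$ at frequency $\omega$. The law of the whole passage time is nonzero on $\R_+$ and has an integrable Fourier transform, hence a density. Forbidding divisions and deaths multiplies this density by a positive function. The choice of $d$ concludes the proof.
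\end{proof}

\begin{prop}\label{prop:mean}
Suppose that $\lambda>\lambda_0$. Then $L(\lambda)=1$, and for $\gamma_1<\lambda$ close enough to $\lambda$,
\begin{equation}\label{eq:gap}
R^{\tau_i}_{\gamma_1}w+H^{\tau_i}_{\gamma_1}1\le Cw,\qquad i=0,1.
\end{equation}
If the model is not arithmetic, there are a probability measure $\nu$ with support $\R_+$ and a function $h$, positive on $(0,\infty)$ and null at $0$, such that
\begin{equation}\label{eq:mean}
e^{-\lambda t}M_tf\to h\,\nu(f),\quad m_t\le Ce^{\lambda t}w,\quad \nu(w)<\infty,\quad \nu M_t=e^{\lambda t}\nu,\quad \nu(h)=1.
\end{equation}
The convergence holds pointwise for bounded continuous $f$, and for bounded measurable $f$ if $\sigma\not\equiv0$.
\end{prop}

\begin{proof}
By \eqref{eq:dynkin}, \eqref{eq:basic} and Proposition \ref{prop:harnack}, $(\gamma-\lambda_0)R^{\tau_0}_\gamma w\le Cw$ uniformly as $\gamma\downarrow\lambda$. Hence $R^{\tau_0}_\lambda w\le C_1w$. The identity $R^{\tau_0}_{\lambda-\eps}=\sum_{n\ge0}\eps^n(R^{\tau_0}_\lambda)^{n+1}$ extends this bound to $\gamma_1=\lambda-\eps>\lambda_0$ when $\eps<1/C_1$. Using \eqref{eq:dynkin} at $\tau_0$ and at $\tau_0\wedge t$, and the Markov property at time $d$, we obtain \eqref{eq:gap} and
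\begin{equation}\label{eq:killed}
\E_x[\mathcal E_0(t)w(\xi_t);t<\tau_i]\le Ce^{\gamma_1t}w(x).
\end{equation}

The function $t\mapsto M_tf(x_0)$ solves the renewal equation with measure $\mu$ and forcing term $\E_{x_0}[\mathcal E_0(t)f(\xi_t);t<\tau_1]$. Thus, for $f\ge0$,
\begin{equation}\label{eq:renewal}
R_\gamma f(x_0)=R^{\tau_1}_\gamma f(x_0)\sum_{n\ge0}L(\gamma)^n.
\end{equation}
It follows that $L(\lambda)\le1$. If $L(\lambda)<1$, then $R_\gamma w(x_0)<\infty$ for some $\gamma\in(\gamma_1,\lambda)$. Then \eqref{eq:resolvent} at $\tau_0$ gives $\|R_\gamma w\|<\infty$, which contradicts the definition of $\lambda$.

Let $\nu$ be the probability measure proportional to $R^{\tau_1}_\lambda(x_0,\cdot)$. For bounded continuous $f$ the forcing term is c\`adl\`ag. By \eqref{eq:killed} and Lemma \ref{lem:spread}, the key renewal theorem gives $e^{-\lambda t}M_tf(x_0)\to c_*\nu(f)$ with $c_*>0$. Its version for spread-out laws requires only a bounded integrable forcing term tending to zero \cite[Chapter VI]{As}, and gives the same limit for measurable $f$ if $\sigma\not\equiv0$. Decomposing at $\tau_0$ yields the first two assertions of \eqref{eq:mean}, with $h=c_*h_\lambda$.

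By \eqref{eq:renewal}, $(\gamma-\lambda)R_\gamma f(x_0)\to c_*\nu(f)$ as $\gamma\downarrow\lambda$ whenever $\|f\|<\infty$. Since $R_\gamma M_tf=e^{\gamma t}R_\gamma f+O(1)$, we get $\nu M_t=e^{\lambda t}\nu$. Dominated convergence gives $\nu(h)=1$, and Lemma \ref{lem:hit} i) gives the support.
\end{proof}

\section{Proofs}\label{sec:proofs}

We often use L\'evy's zero-one law in the following form. An event occurs almost surely on the set where its conditional probability stays bounded below along stopping times tending to infinity.

\subsection{From loads to trajectories}

\begin{lemma}\label{lem:sample}
Let $\lambda>0$, and let $E$ be an event on which $N_{t+s}/N_t\to e^{\lambda s}$, locally uniformly in $s$.
\begin{enumerate}
\item For a measurable $F$ with $0\le F\le1$, $s\ge0$ and $\delta,\ell>0$, put $\psi(x)=\E_x[\ell\wedge\inf_{s\le v\le s+\delta}Z_{v,T}(F)]$. Almost surely on $E$,
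$$\liminf_{t\to\infty}\bZ_{t,T}(F)\ge e^{-\lambda(s+\delta+T)}\liminf_{t\to\infty}\bZ_t(\psi).$$
For $\delta=0$, this holds with the left side taken along any deterministic sequence $t_n\ge n$.
\item If $\bZ_t\Rightarrow\nu$ on $E$ and $\nu(m_T)=e^{\lambda T}$, then $\bZ_{t,T}\Rightarrow\nu_T$ almost surely on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in V_t$, let $\chi_u\in[0,\ell]$ be the variable defining $\psi$, computed in the subtree of $u$. These variables are independent given $\cF_t$, so
\begin{equation}\label{eq:var}
\E_x\Big[\1_{\{N_t\ge t^2\}}\Big(\frac1{N_t}\sum_{u\in V_t}\chi_u-\bZ_t(\psi)\Big)^2\Big]\le\frac{\ell^2}{t^2}.
\end{equation}
On $E$ we have $N_t\ge t^2$ eventually. Moreover $Z_{t+v,T}(F)\ge\sum_{u\in V_t}\chi_u$ for $v\in[s,s+\delta]$. The Borel--Cantelli lemma along $t=n\delta$, or along $t=t_n-s$, proves i).

For ii), take $s=0$ and $F$ Lipschitz for a Skorokhod distance dominated by the uniform distance. Then $\psi$ is continuous, so $\bZ_t(\psi)\to\nu(\psi)$. Almost surely nothing jumps at time $T$, so $\psi\uparrow\widehat F$ as $\delta\downarrow0$ and $\ell\uparrow\infty$. Hence $\liminf\bZ_{t,T}(F)\ge\nu_T(F)$. Apply this to $F$ and $1-F$, for $F$ in a countable convergence determining family.
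\end{proof}

There is an analogue of ii) for the auxiliary process. We have
\begin{equation}\label{eq:auxpath}
\Pi^y_{t,T}(F)=\frac{m_t(y)}{m_{t+T}(y)}\,\Pi^y_t(\widehat F),
\end{equation}
and $\widehat F$ is lower semicontinuous when $F\ge0$ is continuous. So if $\Pi^y_t\Rightarrow\nu$ and $m_{t+T}(y)/m_t(y)\to e^{\lambda T}=\nu(m_T)$, then $\Pi^y_{t,T}\Rightarrow\nu_T$.

\subsection{Proof of Theorem \ref{thm:strong}}
The pure jump case with $g>\beta$ is conservative and is treated in Appendix \ref{app:jump}. We exclude it here.

\subsubsection{Survival}\label{sec:survival}
We first check that (PS) holds when $\beta\le q$; this argument also applies in the pure jump case. The process $Z_t(w)-C\int_0^tZ_s(K)ds$ is a local supermartingale. Outside $\cI$ the integral converges, so $Z_t(w)$ is bounded. While $Z_t(w)$ is bounded, the probability that all present cells die before dividing is bounded below. By the zero-one law, the population dies out outside $\cI$.

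Now let $g>\beta$, and cut the population into \emph{colonies}. Each cell stopped by $\tau_0$ founds a colony. A colony consists of the descendants of its founder, stopped by $\tau_1$, and each cell so stopped founds a new colony. Let $s_1\le s_2\le\cdots$ be the founding times and $n(t)=\#\{k:s_k\le t\}<\infty$. By Lemma \ref{lem:hit} iii) and the zero-one law, $\cI=\{n(\infty)=\infty\}$ almost surely.

The colonies form Galton--Watson trees with mean offspring $L(0)$. If $\lambda>\max(\lambda_0,0)$, then $L(0)>1$ and $\P_x(\cI)>0$. If $\lambda_0>0$, then $\P_x(\cS)>0$ for any $g$, since $N$ dominates a birth and death process with rates $\beta$ and $q$.

If $\lambda\le0$, then $g>q\ge\beta$. Identity \eqref{eq:renewal}, which does not use $\lambda>\lambda_0$, gives $L(0)\le1$, and a colony can be childless. The number of trees has mean $h_0(x)\le Cw(x)$ by Proposition \ref{prop:harnack}. Hence $\P_x(\cS)=\P_x(\cI)=0$.

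\subsubsection{The case $\lambda=\lambda_0>0$}\label{sec:dilute}
Put $U_t=e^{-\lambda t}N_t$ and $I_t=\int_0^te^{-\lambda s}P_s\,ds$. The martingale $U_t-\alpha I_t$ has bracket $\int_0^te^{-2\lambda s}(\alpha P_s+(\beta+q)N_s)ds$, so it is bounded in $L^2$. Therefore $U_t\to U\in[0,\infty]$. With probability at least $1-q/\beta$, any given cell starts a birth and death process whose normalised size has a positive limit. Hence $U>0$ on $\cS$.

We claim that for $\eta>0$,
\begin{equation}\label{eq:bounded}
\sup_te^{-\lambda t}Z_t([\eta,\infty))<\infty\ \text{ a.s.},\qquad \sup_te^{-\lambda t}M_t\1_{[\eta,\infty)}(x)<\infty.
\end{equation}
If $g\le\beta$, use the supermartingale $e^{-\lambda t}P_t$. If $g>\beta$, then for every bounded stopping time $\tau$ of the population, the strong Markov property, \eqref{eq:basic} and Proposition \ref{prop:harnack} give
$$c_\eta\E_x\big[e^{-\gamma\tau}Z_\tau([\eta,\infty))\big]\le\E_x\big[e^{-\gamma\tau}Z_\tau(u_\gamma)\big]\le u_\gamma(x)\le Cw(x).$$
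Let $\gamma\downarrow\lambda$, and take for $\tau$ constant times and truncated first passage times. This proves \eqref{eq:bounded}.

Let $f$ be concave and $C^2$, equal to $x$ near $0$ and to $1$ on $[2,\infty)$. We have $\sigma^2(x)+p(x)\le Cx$ on $[0,2]$, and $\cB f(x)\sim\alpha x$ at infinity. Thus $c\iota-Cf\le\cB f\le C\iota$. The martingale part of $Z_t(f)$ has bracket at most $CA_t$, so it is $o(A_t)+O(1)$. Consequently
\begin{equation}\label{eq:twosided}
Z_t(f)\le C(1+A_t),\qquad A_t\le C\Big(1+Z_t(f)+\int_0^tZ_s(f)\,ds\Big).
\end{equation}
We work on $\cS$. If $I_\infty<\infty$, Kronecker's lemma gives $A_t=o(e^{\lambda t})$. If $I_\infty=\infty$, then $U_t\sim\alpha I_t$, so $\int_0^tN_sds=O(N_t)$. In this case \eqref{eq:bounded} and $Z_t(f)\le\eta N_t+Z_t([\eta,\infty))$ give $Z_t(f)=o(N_t)$. In both cases, \eqref{eq:twosided} yields $A_t+Z_t(f)=o(N_t)$. Hence $\bZ_t\Rightarrow\delta_0$. Also $I_{t+s}-I_t\le e^{-\lambda t}A_{t+s}=o(U_{t+s})$, so $N_{t+s}/N_t\to e^{\lambda s}$ locally uniformly.

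The same argument applied to expectations gives $\Pi^y_t\Rightarrow\delta_0$ and $m_{t+s}(y)/m_t(y)\to e^{\lambda s}$. Lemma \ref{lem:sample} and \eqref{eq:auxpath}, with $\nu=\delta_0$, prove i).

\subsubsection{The case $\lambda>\max(\lambda_0,0)$}
The limit on $\cS\setminus\cI$ follows from the definition of $\cI$. On $\cI$ we need Nerman's ratio theorem \cite[Theorem 6.3]{Ne}, with an initial part which may found infinitely many colonies. We include a proof.

Take $\gamma_1>0$ in \eqref{eq:gap}. The founding time of the $k$th colony is determined by the initial part and the preceding colonies. So the colonies, in order of founding, form an i.i.d.\ sequence; we add independent copies if there are finitely many. Let $\Gamma_k$ be the supremum over $t$ of $e^{-\gamma_1t}$ times one plus the number of divisions in colony $k$ up to age $t$. By \eqref{eq:gap}, $\E[\Gamma_1]\le1+R^{\tau_1}_{\gamma_1}r(x_0)<\infty$. In the same way, the initial part contributes $O(e^{\gamma_1t})$ cells and colonies by time $t$.

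Let $\phi_k$ be a c\`adl\`ag functional of colony $k$ with $0\le\phi_k(t)\le C\Gamma_ke^{\gamma_1t}$ for a deterministic $C$, and let $\bar\phi$ be its mean. We show that almost surely on $\cI$,
\begin{equation}\label{eq:ratio}
\frac{n(t+s)}{n(t)}\to e^{\lambda s},\qquad \frac1{n(t)}\sum_{k\le n(t)}\phi_k(t-s_k)\to\lambda\int_0^\infty e^{-\lambda s}\bar\phi(s)\,ds.
\end{equation}

Fix $a>0$. By dominated convergence and compactness, $[0,a)$ can be cut into finitely many half-open intervals on which the expected oscillation of $\phi_1$ is arbitrarily small. The indices $k$ for which $t-s_k$ lies in one such interval are consecutive. The strong law for the supremum and the infimum of $\phi_k$ on each interval gives
\begin{equation}\label{eq:block}
\sum_{t-a<s_k\le t}(\phi_k-\bar\phi)(t-s_k)=o(n(t)).
\end{equation}

Take for $\phi_k(t)$ the number of colonies founded by colony $k$ up to age $t$. Use \eqref{eq:block} for the colonies younger than $a$, and the strong law for $\phi_k(a)$ for the others. We obtain
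$$(1+o(1))\,n(t)\ge\int_{[d,a]}n(t-s)\,\mu(ds).$$
Choose $\gamma_2\in(\gamma_1,\lambda)$, and $a$ such that $\int_{[d,a]}e^{-\gamma_2s}\mu(ds)>1$. For large $t$ we then have $n(t+s)\ge e^{\gamma_2(s-a)}n(t)$ for all $s\ge0$. This is clear for $s\le a$, and extends by induction in steps of length $d$. Hence $n(t)\ge ce^{\gamma_2t}$ and $n(t-s)\le Ce^{-\gamma_2s}n(t)$, for large $t$ and all $s\ge0$.

Return to a general $\phi$. Since $\sum_{k\le j}\Gamma_k\le Cj$, summation by parts gives
$$\sum_{s_k\le t-a}(\phi_k+\bar\phi)(t-s_k)\le C\sum_{s_k\le t-a}e^{\gamma_1(t-s_k)}\le Ce^{-(\gamma_2-\gamma_1)a}n(t)$$
for every $a$. So \eqref{eq:block} holds with $a=\infty$. In particular,
$$n(t)\sim\int n(t-s)\,\mu(ds)\le Cn(t-d).$$
The nondecreasing functions $n(t+\cdot)/n(t)$ are thus locally bounded. By dominated convergence, each pointwise limit point $G$ satisfies $G=G*\mu$ on $\R$, and $G(0)=1$. Deny's theorem \cite{De} states that if the support of $\mu$ generates a dense subgroup, every nonnegative locally integrable solution is almost everywhere a mixture of the exponentials $e^{\gamma s}$ with $L(\gamma)=1$. By monotonicity, $G(s)=e^{\lambda s}$ for all $s$. This proves the first limit in \eqref{eq:ratio}. The second follows from it, \eqref{eq:block} and the tail bound.

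Now let $\phi_k(t)$ be the sum of a bounded continuous $f\ge0$ over the cells of colony $k$ at age $t$. Then $Z_t(f)/n(t)\to\lambda R^{\tau_1}_\lambda f(x_0)$. Hence $\bZ_t\Rightarrow\nu$ and $N_{t+s}/N_t\to e^{\lambda s}$ locally uniformly on $\cI$. Lemma \ref{lem:sample}, \eqref{eq:mean} and \eqref{eq:auxpath} complete the proof. \qed

\smallskip
For a bounded measurable $\psi\ge0$, we may also apply \eqref{eq:ratio} to the time integral of the sum of $\psi$ over a colony. This gives $N_t^{-1}\int_0^tZ_s(\psi)ds\to\nu(\psi)/\lambda$. Therefore, for every $a\ge0$,
\begin{equation}\label{eq:average}
\frac1{N_t}\int_a^{a+1}e^{\lambda s}Z_{t-s}(\psi)\,ds\to\nu(\psi)\qquad\text{a.s. on }\cI.
\end{equation}

\subsection{Proof of Theorem \ref{thm:iff}}\label{sec:iff}
We may assume $0\le F\le1$. The convergence in (LLN) is then equivalent to convergence in probability on $\cS$. Since $\P_x(\cS)>0$, (LLN) always implies (FG).

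\subsubsection{Point i)}
In the arithmetic case, $\Pi^y_t$ is carried by $ye^{gt+a\mathbb Z}$. By \eqref{eq:abel}, $\Pi^y_t(K)$ stays bounded below along a sequence of times tending to infinity, and we may assume that $gt$ converges modulo $a$ along it. A continuous function then separates $\Pi^y_t$ from $\Pi^{y'}_t$, where $y'=ye^{a/2}$. So (FG) and (LLN) both fail. In the other cases, Theorem \ref{thm:strong} shows that (LLN) implies (PS), because $\nu\ne\delta_0$. It remains to prove the last assertion of i), which together with (PS) gives (LLN). For the pure jump case see Appendix \ref{app:jump}.

Assume (FG). For bounded measurable $f$, \eqref{eq:mean} and dominated convergence give
\begin{equation}\label{eq:setwise}
\nu(f)-\Pi^x_t(f)=\int\nu(dy)\,e^{-\lambda t}m_t(y)\big(\Pi^y_t(f)-\Pi^x_t(f)\big)\to0.
\end{equation}
By truncation, $\liminf_se^{-\lambda s}M_s\widehat F\ge h\,\nu(\widehat F)$. Put $\psi_s(x)=\E_x[\ell\wedge Z_{s,T}(F)]$, and let $\psi(x)$ be the essential infimum of $e^{-\lambda s}\psi_s(x)$ over $s\in[a,a+1]$. Integrate \eqref{eq:var}, taken at time $t-s$, over these $s$. Almost surely on $\cI$ and along $t=t_n$, we obtain
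$$Z_{t,T}(F)\ge\int_a^{a+1}Z_{t-s}(\psi_s)\,ds-o(N_t)\ge N_t\big(\nu(\psi)-o(1)\big),$$
by \eqref{eq:average}. Since $\sup_{v\le a+1+T}N_v$ is integrable, $\psi_s(x)\uparrow M_s\widehat F(x)$ as $\ell\to\infty$, uniformly in $s\in[a,a+1]$. Let $\ell\to\infty$ and then $a\to\infty$. Fatou's lemma and $\nu(h)=1$ give $\liminf\bZ_{t_n,T}(F)\ge\nu_T(F)$. The same holds for $1-F$.

\subsubsection{Point ii)}
Let $T_\eps$ be the hitting time of $\eps\ge0$ by the flow, and choose $x,t>0$ with $\P_x(T_0\le t)>0$. As $\eps\downarrow0$, the events $\{T_\eps\le t\}$ decrease almost surely to $\{T_0\le t\}$, on which $T_\eps\uparrow T_0$. By the strong Markov property, $\P_\eps(T_0\le s)\to1$ for every $s>0$. So a cell with small load is absorbed before time $1$, and before it divides or dies, with probability close to one.

Apply Lemma \ref{lem:sample} i) with $F=\1_{\{\mathbf0\}}$ and $s=1$. The function $\psi$ is lower semicontinuous at $0$, and $\psi(0)\to e^{\lambda(1+T)}$ as $\delta\to0$ and $\ell\to\infty$. Since $\bZ_t\Rightarrow\delta_0$, we get $\bZ_{t,T}(\{\mathbf0\})\to1$ on $\cS$. The inequality $\E_y[Z_{t,T}(F)]\ge M_{t-1}\psi(y)$ gives $\Pi^y_{t,T}(\{\mathbf0\})\to1$ in the same way.

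\subsubsection{Sufficiency in iii) and iv)}
Here $\lambda=\lambda_0$. By Section \ref{sec:dilute} and lower semicontinuity, $\Pi^y_t(m_T)$ and $\Pi^y_t(m_T\wedge e^{\lambda T})$ both tend to $e^{\lambda T}$. Since $\widehat F\le m_T$, \eqref{eq:auxpath} gives $\Pi^y_{t,T}(F)=\Pi^y_t(1\wedge e^{-\lambda T}\widehat F)+o(1)$. So (FG) extends to path functionals. We next show that
$$\eps_s:=\limsup_{t\to\infty}\sup_{0\le F\le1}\frac{\E_x\big|Z_{t,T}(F)-\E_x[Z_{t,T}(F)\mid\cF_s]\big|}{m_{t+T}(x)}\xrightarrow[s\to\infty]{}0.$$
Split the divisions into $\alpha$-divisions, at rate $\alpha x$, and $\beta$-divisions, at rate $\beta$.

In case iii), discard one daughter, with her descendants, at each $\alpha$-division after time $s$. The retained descendants of the cells of $V_s$ form independent birth and death processes. Their contribution to $e^{-\lambda(t+T)}Z_{t,T}(F)$ has conditional variance at most $Ce^{-2\lambda s}N_s$. The discarded cells contribute at most $\E_x[U_{t+T}-U_s]$ in mean. As $\E_x[U_t]$ converges, $\eps_s\to0$.

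In case iv), $m_t(y)=e^{\lambda t}(1+\alpha yt)$ and $\cB\iota^2\le C(\iota+\iota^2)-c\iota^3\le C\iota$. Hence
\begin{equation}\label{eq:second}
M_t\iota^2(y)\le y^2+Cye^{\lambda t}.
\end{equation}
The martingale $W_t=e^{-\lambda t}P_t$ has bracket at most $C\int_0^te^{-2\lambda s}Z_s(\iota+\iota^2)ds$, so $\sup_t\E_y[W_t^2]\le C(y+y^2)$. The decomposition of $U_t$ in Section \ref{sec:dilute} gives $\E_y[U_t^2]\le C(1+t)^2(1+y^2)$. Summing conditional variances over $V_s$, we find $\eps_s^2\le C(1+s)e^{-\lambda s}$. Moreover $N_t/m_t(x)\to W_\infty/x$. The second moment bound gives $\inf_{y\ge\eta}\P_y(W_\infty>0)>0$ for each $\eta>0$, so $W_\infty>0$ on $\cI$.

In both cases,
$$\E_x\big[Z_{t,T}(F)-N_{t+T}\Pi^x_{t-s,T}(F)\mid\cF_s\big]=\sum_{u\in V_s}m_{t+T-s}(X^u_s)\big(\Pi^{X^u_s}_{t-s,T}(F)-\Pi^x_{t-s,T}(F)\big).$$
All the loads are positive, so (FG) shows that this is $o(m_{t+T}(x))$ in $L^1$. For the domination, use $Z_s(\sup_te^{-\lambda t}m_t)$ in case iii), which is integrable by monotone convergence, and $CZ_s(w)$ in case iv). Thus
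$$\limsup_{t\to\infty}\frac{\E_x\big|Z_{t,T}(F)-N_{t+T}\Pi^x_{t-s,T}(F)\big|}{m_{t+T}(x)}\le2\eps_s.$$
Removing the absolute value shows that $\limsup_t|\Pi^x_{t,T}(F)-\Pi^x_{t-s,T}(F)|\le2\eps_s$. Letting $s\to\infty$, we get
$$\frac{N_{t+T}}{m_{t+T}(x)}\big(\bZ_{t,T}(F)-\Pi^x_{t,T}(F)\big)\to0\quad\text{in }L^1.$$
The first factor has a positive limit on $\cS$ in case iii), and on $\cI$ in case iv). With (FG), and (PS) in case iv), this proves (LLN).

\subsubsection{Necessity of {\rm(PS)} in iv)}\label{sec:resonance}
Suppose that $\P_x(\cS\setminus\cI)>0$. We show that the loads on this event are smaller than the auxiliary process predicts.

Let $\zeta$ follow the flow and be multiplied by $\Theta$ at rate $2\beta$. It is monotone in its initial value and can be coupled to dominate $\xi$. With $c_0=\beta(3/2-\sqrt2)$, the process $e^{c_0t}\sqrt{\zeta_t}$ is a supermartingale. Similarly $\cB\sqrt\iota\le(\lambda-c_0)\sqrt\iota+\alpha\iota^{3/2}$. With \eqref{eq:second}, this gives
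\begin{equation}\label{eq:tight}
M_t(\sqrt\iota+\iota^2)(x)\le Ce^{\lambda t}.
\end{equation}
Since $M_t\iota(x)=xe^{\lambda t}$, for small $\eta$ we have $M_t\1_{[2\eta,1/\eta]}(x)\ge ce^{\lambda t}$ for all $t$. Let $\tau$ be the exit time of $[0,\eta]$ by $\xi$. Then $\E_y\int_0^\tau\xi_v\,dv\le\eta/c_0$ for $y\le\eta$. For small $\eta$, Khasminskii's lemma gives $\E_y\exp(2\alpha\int_0^\tau\xi_v\,dv)\le2$. Fix such an $\eta$. Choose $s$ such that
$$E=\cS\cap\{\text{no load exceeds $\eta$ from time $s$ on}\}$$
has positive probability.

For $\ell<\eta$, let $t_\ell$ be a median of the entrance time of $\zeta$ in $[0,\ell]$, starting from $\eta$. Since $0$ is inaccessible, $t_\ell\to\infty$ as $\ell\to0$. Fix an integer $k$ and put $t=(k+2)t_\ell$. By the Markov property, monotonicity and $\zeta_v\to0$, the entrance time exceeds $kt_\ell$ with probability at most $2^{-k}+o(1)$. A time $v$ after entrance, $\zeta$ exceeds $\ell$ with probability at most $e^{-c_0v}$. Hence $\P_\eta(\zeta_{t-s}>\ell)\le2^{-k}+o(1)$. The Many-to-One formula and the Cauchy--Schwarz inequality give
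\begin{equation}\label{eq:upper}
e^{-\lambda t}\,\E_x[Z_t((\ell,\infty));E]\le C2^{-k/2}+o(1),\qquad \ell\to0.
\end{equation}

From a cell with load $y$, the mean number of descendants at time $v$ with load above $\ell$ and no $\alpha$-division in their lineage is
$$e^{\lambda v}\,\E_y\big[e^{-\alpha\int_0^v\zeta};\zeta_v>\ell\big].$$
For $y\in[\eta,1/\eta]$ and $v<t_\ell$ this is at least $ce^{\lambda v}$, by monotonicity and the finiteness of $\int_0^\infty\zeta$. Count the lineages whose last $\alpha$-division occurs during $(t-t_\ell,t)$, at a load in $[2\eta,1/\eta]$, and which follow the larger daughter. This gives $M_t\1_{(\ell,\infty)}(x)\ge ct_\ell e^{\lambda t}$. So for small $\ell$,
\begin{equation}\label{eq:lower}
\Pi^x_t((\ell,\infty))\ge\frac c{k+2}.
\end{equation}
The constants in \eqref{eq:upper} and \eqref{eq:lower} do not depend on $k$.

Choose successively $\ell_1'>\ell_1>\ell_2'>\ell_2>\cdots$ tending to $0$, with associated times $t^{(n)}=(k+2)t_{\ell_n}$, such that
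$$\Pi^x_{t^{(n)}}((\ell_n',\infty))\le1/n,\qquad M_{t^{(n)}}\1_{(0,\ell'_{n+1}]}(x)\le1.$$
This is possible because $\Pi^x_t\Rightarrow\delta_0$. Along $t^{(n)}$, the function $f=\sum_n\1_{(\ell_n,\ell_n']}$ satisfies both \eqref{eq:upper} and \eqref{eq:lower} up to $o(1)$. If (LLN) held, we would get $c\,\E_x[U\wedge1;E]/(k+2)\le C2^{-k/2}$. This is false for large $k$. \qed

\subsection{Proofs of Proposition \ref{prop:criteria} and Corollary \ref{cor:example}}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
Under LD+, the martingale part of $P_t$ has bracket at most $C\int_0^t(P_s+P_s^2)ds$. By Gronwall's lemma it is square integrable, so the model is conservative. In the example, $f(x)=2-1/(1+x)$ satisfies $(\cB-\lambda_0)f\le gx-2(\alpha+g)x+2\alpha x\le0$. Hence $m_t\le2e^{\lambda_0t}$.

Point ii) follows from Proposition \ref{prop:mean}. The first part of iii) was proved in Section \ref{sec:survival}. For the second, with positive probability the first cell is absorbed at $0$ before dividing, and its descendants then survive.
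\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Assumption LD+ holds. If $\beta_\sigma>0$, then $0$ is accessible by Feller's test, and Theorem \ref{thm:iff} and Proposition \ref{prop:criteria} give the result. Let $\beta_\sigma=0<\alpha_\sigma$, so that $0$ is inaccessible. We first check (FG), which is already known if $g>\beta$.

If $g<\beta$, then $\ln\xi$ is a L\'evy process $\Xi$ with a Gaussian part, plus jumps at rate $2\alpha\xi$. By \eqref{eq:means}, $\exp(\alpha\int_0^\infty\xi)$ is integrable, so there are finitely many such jumps. Hence
$$e^{-\lambda t}M_tf(x)=\E_x\big[e^{\alpha\int_0^s\xi}f(\xi_se^{\Xi_t-\Xi_s})\big]+o(1)$$
as $s\to\infty$, uniformly in $t\ge s$. For fixed $s$ and $a$, the total variation distance between the laws of $a+\Xi_t-\Xi_s$ and $\Xi_t-\Xi_0$ tends to $0$. Thus $\Pi^x_t(f)-\E[f(e^{\Xi_t-\Xi_0})]\to0$, which gives (FG).

If $g=\beta$, decompose at the last $\alpha$-division as in Section \ref{sec:resonance}. This gives
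$$\Pi^x_t(f)=\frac1t\int_0^tQ_s\varphi_{t-s}(x)\,ds+o(1),$$
where the functions $\varphi_v$ do not depend on $x$ and are bounded by $2\|f\|_\infty$. By \eqref{eq:tight}, the Feller semigroup $Q$ has an invariant probability. Its transition laws are all equivalent to Lebesgue measure. By Doob's theorem \cite{KS}, they converge to this probability in total variation, and (FG) follows.

It remains to decide (PS) when $g\ge\beta>q$. Then $\Lambda(1)\ge\Lambda(0)>0$. Suppose that $\Lambda(s)\le0$ for some $s\in(0,1)$. The function $f(x)=x^s-x$ satisfies $\cB f\le\alpha x^{1+s}-(g-q)x\le0$ on some $[0,\eta]$ with $\eta<1$. For $x<\eta$, the probability that a load ever reaches $\eta$ is therefore at most $f(x)/f(\eta)$. This happens almost surely on $\cI$, by Lemma \ref{lem:hit} iii). Since $\P_x(\cS)\ge1-q/\beta$, (PS) fails for small $x$.

Otherwise, by convexity, $\inf_{s>0}(\Lambda(s)-\alpha\eta)/s>0$ for some $\eta>0$. While all loads are below $\eta$, their logarithms contain a branching L\'evy process with division rate $\beta$ and death rate $q+\alpha\eta$. On survival, its maximum has the preceding infimum as its speed \cite{Bi}. So from any positive load, some descendant has load at least $\eta$ with probability bounded below. The zero-one law gives (PS).
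\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:hit}}\label{app:hit}

\emph{Point i).} Suppose $p(x)>0$, and let $J\subset\{p>0\}$ be a compact neighbourhood of $x$. Pick $z>0$ in the support of $\pi$ and $\theta\in(0,1)$ in the support of $\kappa$. There are $n,k$ with $\theta^k(J+nz)\subset O$. Over any sufficiently short time, with positive probability, a lineage makes $n$ jumps close to $z$ and then $k$ divisions with ratios close to $\theta$, while its other displacements are small. So $M_s\1_O>0$ on $J$ for all small $s$. This also applies to the interior of $J$ in place of $O$, and the semigroup property gives the claim for every $t$.

From any $x>0$, the flow exceeds every level with positive probability. Otherwise $e^{-gt}\X_t$ would be a martingale with $\X$ bounded, which is impossible as $g>0$. If $p\not\equiv0$, we can therefore reach $\{p>0\}$. If $p\equiv0$, we go below $O$ by quick divisions and then enter $O$ along a continuous path.

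\emph{Point ii).} Division and death rates are locally bounded, so it is enough to consider the flow. Let $J=(x_1-\eps,x_1+\eps)$ with $\eps$ small.

Suppose $\sigma(x_1)\ne0$ or $b(x_1)<0$. For some large $k$,
$$-kgx+k^2\sigma^2(x)+p(x)\int(e^{-kz}-1+kz)\pi(dz)\ge c_1k>0$$
near $x_1$. Take $4\eps\le c_1s$ and $O=(x_1+\eps,x_1+2\eps)$. The process $\exp(-k(\X_t-x_1)-c_1kt)$ is a bounded submartingale until $\X$ leaves $(x_1-\eps,x_1+3\eps)$. The probability $\varrho$ of leaving downwards by time $s$ therefore satisfies $e^{-2k\eps}\le e^{k\eps}\varrho+e^{-3k\eps}$. Such a path visits all of $J$.

Suppose now $b\ge c_1>0$ near $x_1$. Then the jumps near $x_1$ are absent or have finite variation. Take $O=(x_1-2\eps,x_1-\eps)$ and $y\in J$, and let $\tau$ be the exit time of $(x_1-3\eps,y)$. For a smooth nondecreasing $\varphi\ge0$, put $\Phi(x)=\int_{x_1-3\eps}^{x\wedge y}\varphi$. In It\^o's formula the second order term and the uncompensated jumps are nonnegative, so
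$$\Phi(x)+c_1\E_x\int_0^{t\wedge\tau}\varphi(\X_v)\,dv\le\E_x[\Phi(\X_{t\wedge\tau})].$$
With $\varphi=1$ we get $\E_x[\tau]\le4\eps/c_1$ and $\P_x(\X_\tau\ge y)\ge1/4$. If there are jumps near $x_1$, let $\varphi$ increase to $x\mapsto\pi((y-x,\infty))$. This gives $\P_x(\X_\tau>y)\le C\int(z\wedge4\eps)\pi(dz)$. Hence $\P_x(\X_\tau=y,\tau<s)\ge1/8$ for small $\eps$.

\emph{Point iii).} For $x$ in a compact subset of $(0,\infty)$, combine i), ii), the continuity property and finite covers. For large $x$, follow the larger daughter at each division and ignore deaths. The generator of this process, applied to the concave function $f(x)=x/(1+x)$, is at most
$$xf'(x)\big(g-r(x)\E[\Theta\wedge(1-\Theta)]\big).$$
This is at most $-c$ for $x\ge a$, if $a$ is large. So the process enters $[a/2,a]$ in a time of mean at most $1/c$. It is still alive at time $t$ with probability $e^{-qt}$. \qed

\section{The Harnack inequality at non-regular points}\label{app:sing}

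We prove \eqref{eq:local} for $x_1\in\cD$.

\subsection{The case $\bar\pi=\infty$}
Here $\cD=\{x_1\}$. Start in $J=(x_1-\delta,x_1+\delta)$, and stop at the first division or exit from $J$. Since $r+q+\gamma\ge2\beta$, we have $R^\tau_\gamma1\le1/(2\beta)$. Also $H^\tau_\gamma1\le2$, because $\gamma+q\ge0$. The set $G=[\delta,1/\delta]\setminus J$ is compact and consists of regular points. It can be missed only through a very uneven division or a large jump. Thus
$$H^\tau_\gamma(w\1_{G^c})\le C\,\P\big(\Theta\wedge(1-\Theta)\le2\delta/x_1\big)+C\int_{1/(2\delta)}^\infty z\,\pi(dz)$$
on $J$, which is at most $\eps$ for small $\delta$. Now \eqref{eq:resolvent} and \eqref{eq:basic} give \eqref{eq:local}.

\subsection{The case $\bar\pi<\infty$, $\cD$ unbounded}\label{app:unbounded}
By monotonicity of $p(x)/x$, we have $0\le b(x)\le gx$ for all $x$. Let $a\in\cD$ and $f_a(x)=(x-a)_+$. Since $\sigma^2(x)\le C|x-a|$ near $a$, the flow has no local time at $a$. By Tanaka's formula, the drift of $f_a$ along the flow is at most $xe_a(x)$, where
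$$e_a(x)=g\1_{\{x>a\}}+\frac g{\bar\pi}\int z\1_{\{x+z>a\}}\pi(dz)\le2g.$$
Divisions and deaths do not increase $Z_t(f_a)$. Thus, for stopping times $\tau\le t$,
$$\E_x[Z_\tau(f_a)]\le f_a(x)+\int_0^tM_s(\iota e_a)(x)\,ds,$$
and the right side tends to $0$ as $a\to\infty$ in $\cD$. Since $P_\tau\le a\sup_{s\le t}N_s+Z_\tau(f_a)$, the variables $P_\tau$ are uniformly integrable. So the model is conservative. Then $R_\gamma\1_K(x)\le Cx/(\gamma-\lambda)$, and \eqref{eq:abel} gives $u_\gamma\le Cw$.

\subsection{The case $\bar\pi<\infty$, $\cD$ bounded}\label{app:pairs}
Let $O=\{y\ge0:\operatorname{dist}(y,\cD)<2\eta\}$. Take $\eta$ so small that $x_0\notin O$, that $\inf\cD$ is either $0$ or larger than $4\eta$, and that
\begin{equation}\label{eq:contract}
b(y)-b(x)+(p(y)-p(x))\int(z\wedge2\eta)\pi(dz)\le\frac\beta2(y-x),\qquad 0\le x\le y,\ y\in O.
\end{equation}
This is possible for the following reasons. Monotonicity gives $b(y)-b(x)\le(y-x)b(y)/y$. The positive part of $b(y)/y$ is uniformly small on $O$, and vanishes if $\inf\cD=0$. Finally, $p$ is locally Lipschitz.

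Let $\delta<\min(\eta/3,x_1)$. By Lemma \ref{lem:hit} i), some $M_s(x_0,\cdot)$ charges $(x_1+\delta,x_1+2\delta)$. Let $\rho$ be its normalised restriction to this interval. Then $\rho(u_\gamma)\le C_\delta$. Let $\tau_O\le\tau_0$ be the exit time of $O$. By \eqref{eq:basic}, \eqref{eq:dynkin} and monotone convergence,
\begin{equation}\label{eq:flux}
\rho R^{\tau_O}_\lambda\1_{[\min K,\infty)}<\infty,\qquad \rho H^{\tau_O}_\lambda w<\infty.
\end{equation}
The measure $\rho H^{\tau_O}_\lambda$ does not charge $0$.

Let $|x-x_1|<\delta$. We couple the populations issued from $x$ and from $\rho$ as a population of pairs $(X,Y)$, with $D=Y-X\ge0$. The two cells of a pair use the same noise, die together, and divide together at rate $r(X)$ with the same ratio. In addition, $Y$ divides alone at rate $\alpha D$. We stop a pair at a \emph{break}, when $D\ge\eta$ or just before $Y$ divides alone. We also stop it at an \emph{exit}, when $Y$ leaves $O$ without a break.

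Common divisions preserve the sum of the $D$'s. By \eqref{eq:contract} and $\gamma\ge\beta-q$, the drift of $e^{-\gamma t}(D\wedge2\eta)$, summed over pairs, is at most $-\frac\beta2e^{-\gamma t}\sum D$. Therefore
$$\E\sum_{\rm stopped}e^{-\gamma\tau}(D_\tau\wedge2\eta)+\frac\beta2\,\E\int_0^\infty e^{-\gamma t}\sum_{\rm running}D_t\,dt\le3\delta.$$
It follows that $\E\sum_{\rm breaks}e^{-\gamma\tau}\le3\delta(1/\eta+2\alpha/\beta)$.

Now decompose $u_\gamma(x)$ as in \eqref{eq:resolvent}, along the stopped $X$-lineages. The running pairs contribute at most $C_\delta$, by \eqref{eq:flux}. At a break, $X\le\sup O$, so the breaks contribute at most $C\delta\|u_\gamma\|$, with $C$ independent of $\delta$. At an exit, $\operatorname{dist}(X,\cD)\ge\eta$. Also $Y/2\le X\le Y$: either $Y\ge2\eta$ at the exit, or this held just before a common division, which preserves $X/Y$. So the exits with $Y\in[1/n,n]$ have $X$ in a compact set of regular points, and contribute at most $C_{\delta,n}$. The other exits contribute at most
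$$C\|u_\gamma\|\,\rho H^{\tau_O}_\lambda\big(w\1_{[1/n,n]^c}\big).$$
Choosing first $\delta$ small and then $n$ large proves \eqref{eq:local}. \qed

\section{The pure jump case}\label{app:jump}

Here $g>\beta$ and $\sigma\equiv0$, and we may normalise so that $p(x)=x$ and $\bar\pi=g$. The model is conservative by Section \ref{app:unbounded}. Thus $\lambda=g-q>0$ and
\begin{equation}\label{eq:explicit}
m_t=e^{\lambda t}h+e^{\lambda_0t}(1-h),\qquad h(x)=\frac{\alpha x}{g-\beta}.
\end{equation}

\subsection{The mean semigroup}
Use the pairs of Section \ref{app:pairs}, started from $x<y<x+\eta$ and stopped only at breaks. Choose $\eta$ such that $\int(z\wedge2\eta)\pi(dz)\le g/4$. For large $a$, the drift of $\Psi=(D\wedge2\eta)(a+X)$, including divisions and deaths, is at most
$$(g/4-q)\Psi+D\big(gX-\alpha(1-2\E[\Theta^2])X^2\big)\le(\lambda-g/2)\Psi.$$
Hence $e^{-\lambda t}\E\sum_{\rm running}\Psi_t$, its time integral, and $\E\sum_{\rm breaks}e^{-\lambda\tau}\Psi_\tau$ are at most $C(1+x)(y-x)$. The same bound holds for $\E\sum_{\rm breaks}e^{-\lambda\tau}(1+Y_\tau)$, since $Y$ divides alone at rate $\alpha D$ and jumps alone with intensity $D\pi(dz)$. By \eqref{eq:explicit}, for bounded Lipschitz $f$,
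\begin{equation}\label{eq:equi}
e^{-\lambda t}|M_tf(y)-M_tf(x)|\le C_f(1+x)(y-x).
\end{equation}

By \eqref{eq:abel}, the Abel means of $Q_t(x,\cdot)$ have a nonzero vague limit point. It is finite and subinvariant, hence invariant. Normalise it to a probability $\widehat\nu$, which has full support by Lemma \ref{lem:hit} i). Let $\varphi$ be Lipschitz with compact support in $(0,\infty)$. By \eqref{eq:equi}, the functions $Q_t\varphi$ are locally equicontinuous, and their norms in $L^2(\widehat\nu)$ are nonincreasing. Any limit point $\varphi_\infty$ thus has the same norm as $Q_1\varphi_\infty$. So it has zero variance under $Q_1(x,\cdot)$ for some $x$. This law has full support, so $\varphi_\infty$ is the constant $\widehat\nu(\varphi)$. Hence $Q_t\varphi\to\widehat\nu(\varphi)$ locally uniformly.

Put $\nu(dx)=\widehat\nu(dx)/h(x)$. Then $\nu M_t=e^{\lambda t}\nu$, $\nu(h)=1$, and $\nu(1)\le1$ by \eqref{eq:explicit} and Fatou's lemma. Integrating \eqref{eq:explicit} against $\nu$ gives $\nu(1)=1$. So \eqref{eq:mean} holds for bounded continuous $f$.

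Take a nonzero Lipschitz $f$ with $0\le f\le1$ and compact support $G\subset(0,\infty)$. By the above and Dini's theorem, there are $t$ and an integer $\ell$ such that $\E_x[\ell\wedge Z_t(f)]\ge2$ on $G$. At multiples of $t$, keep at most $\ell$ descendants in $G$ for each retained cell. The offspring numbers are bounded and have mean at least $2$, so their generating functions are all below the identity at a common point of $(0,1)$. This subpopulation survives with positive probability, and $\P_x(\cI)>0$ for all $x>0$.

\subsection{Proof of Theorem \ref{thm:strong}}
The total load decreases only through deaths. So the descendants of a cell with load at least $\eta$ add a fixed amount to $A_t$ within one unit of time, with probability bounded below. Hence $A_\infty=\infty$ on $\cI$, and we work on this event.

Let $f$ be Lipschitz, null at $0$, and the sum of a linear and a bounded function. Let $\Delta_t(f)$ be the sum of $f$ over the cells which have died by time $t$. Then
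\begin{equation}\label{eq:fluid}
Z_t(f)+\Delta_t(f)=\int_0^tZ_s((\cB+q)f)\,ds+o(A_t).
\end{equation}
Indeed, the divisions and the jumps smaller than $a$ give a martingale with bracket $O(A_t)$. The sum of the jumps larger than $a$ is a compound Poisson process evaluated at $A_t$, so it equals $A_t(\int_{z>a}z\pi(dz)+o(1))$. Let $a\to\infty$. Similarly, $\Delta_t(f)=q\int_0^tZ_s(f)ds+o(A_t)$ if $f$ is bounded.

Apply \eqref{eq:fluid} to $f_a(x)=(x-a)_+$. The quantity $2\E[f_a(\Theta x)]-f_a(x)$ is nonpositive, and at most $-a/2$ for $x$ larger than some $k_a$. The left side of \eqref{eq:fluid} is nonnegative, so
$$\limsup_{t\to\infty}\frac1{A_t}\int_0^tZ_s(\iota\1_{(k_a,\infty)})\,ds\le\frac{2g}{\alpha a}.$$
We also have $(\cB+q)f_a\le\iota e_a$, and $e_a\to0$ uniformly on bounded sets. A second application of \eqref{eq:fluid} gives
\begin{equation}\label{eq:ui}
\lim_{a\to\infty}\limsup_{t\to\infty}\frac{Z_t(f_a)+\Delta_t(f_a)}{A_t}=0.
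\end{equation}
Therefore $\Delta_t(\iota)=qA_t+o(A_t)$, and \eqref{eq:fluid} with $f=\iota$ gives $P_t\sim\lambda A_t$.

Put $A^\circ_t=\int_0^tN_sds$. The martingale part of $N_t$ is $o(A_t+A_t^\circ)$, so $N_t=(\alpha+o(1))A_t+(\lambda_0+o(1))A_t^\circ$. Hence
$$(A^\circ/A)'=\alpha+o(1)-(g-\beta+o(1))A^\circ/A,$$
and $A_t^\circ/A_t\to\alpha/(g-\beta)$. It follows that $\bZ_t(h)\to1$ and that $N_{t+s}/N_t\to e^{\lambda s}$ locally uniformly. By \eqref{eq:ui}, for each $\eps>0$ there is a compact $G\subset(0,\infty)$ with $\liminf\bZ_t(h\1_G)\ge1-\eps$.

Let $f$ be Lipschitz with compact support in $(0,\infty)$ and $0\le f\le1$. By locally uniform convergence and Dini's theorem, we can choose $s$, and then $\delta$ and $\ell$, so that the function $\psi$ of Lemma \ref{lem:sample} i), with $T=0$, satisfies $\psi\ge(1-\eps)e^{\lambda s}\nu(f)h$ on $G$. Letting $\eps,\delta\to0$ gives $\liminf\bZ_t(f)\ge\nu(f)$. Since $\nu$ is a probability on $(0,\infty)$, we get $\bZ_t\Rightarrow\nu$. Lemma \ref{lem:sample} ii) and \eqref{eq:auxpath} conclude.

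\subsection{Proof of Theorem \ref{thm:iff} i)}
Under (FG), \eqref{eq:setwise} shows that $Q$ and its skeletons are $\widehat\nu$-irreducible and aperiodic. For a Feller chain with an irreducibility measure whose support has nonempty interior, compact sets are petite \cite[Theorem 6.0.1]{MT}. By Lemma \ref{lem:lyap}, the generator of $Q$ maps $w/\iota$ to at most $-(g-\beta)w/\iota+C\1_K$. For an irreducible aperiodic process, such a drift towards a petite set implies convergence in total variation, uniformly on the level sets of $w/\iota$ \cite[Theorem 5.2]{DMT}.

Thus, for a compact $G\subset(0,\infty)$ and large $s$, we have $M_s\widehat F\ge(1-\eps)e^{\lambda s}\nu(\widehat F)h$ on $G$. By \eqref{eq:explicit} and Dini's theorem, $\E_x[(N_{s+T}-\ell)_+]\to0$ as $\ell\to\infty$, uniformly on $G$. Lemma \ref{lem:sample} i) with $\delta=0$ then gives $\liminf\bZ_{t_n,T}(F)\ge\nu_T(F)$ on $\cI$. The same holds for $1-F$. \qed

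\end{document}
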